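\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Boundary representations and lexicographically maximal states]
{Boundary representations of operator spaces, and lexicographically maximal states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fuller, Hartz, and Lupini that the
boundary representations of an operator space determine its matrix norms,
including a proof of the Davidson--Kennedy theorem on which it rests. We list
the words $w$ in an operator system by length, and maximize the values
$\omega(w^*w)$ of a state $\omega$ one after the other. This produces a pure
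state whose GNS representation is a boundary representation. No separability
assumption is needed.
\end{abstract}

\maketitle

\section{Introduction}

Every element of a uniform algebra attains its norm on the Choquet boundary.
Arveson introduced boundary representations in \cite{Arv69} as the
noncommutative counterpart of the points of this boundary, and conjectured that
they determine all the matrix norms of an operator system. Building on the
maximal dilations of Dritschel and McCullough \cite{DM}, he proved the
conjecture for separable systems by means of direct integrals \cite{Arv08}.
Kleski showed that in this case the norms are attained \cite{Kle}. The general
case is due to Davidson and Kennedy \cite{DK15}. Fuller, Hartz, and Lupini then
defined boundary representations of operator spaces, and deduced from the
Davidson--Kennedy theorem that they completely norm any operator space
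\cite[Theorem 2.9]{FHL}.

The difficulty lies in producing a representation that has the unique extension
property and is at the same time irreducible. We know of two earlier ways to do
this in general. In \cite{DK15}, a pure completely positive map is dilated one
dimension at a time, and a delicate matrix computation shows that purity can be
kept at each step. An infinite sequence of transfinite inductions yields a pure
maximal map, to which one applies the theorem that maximal maps have the unique
extension property. The second proof, also by Davidson and Kennedy, is the
closest to ours; see the subsection ``Extreme points revisited'' of
\cite{DK19}. It finds a pure map that is maximal in the dilation order, by
showing that a minimal closed hereditary face is a singleton. That argument is
brief, but it relies on the theory of convex noncommutative functions and on
the comparison of the noncommutative Choquet order with the dilation order,
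both developed in \cite{DK19}. States that are maximal in the dilation order are
studied further in \cite{CS}. Some care in choosing the state is unavoidable:
Davidson and Hartz have shown that a pure extension of a pure state of an
operator system need not give a boundary representation, even on the
C*-envelope \cite{DH}.

The purpose of this note is to prove the Fuller--Hartz--Lupini theorem from
textbook facts alone. We well-order the products $w$ of elements of an operator
system, shorter products first, and choose a state $\omega$ of the generated
C*-algebra for which the family of numbers $\omega(w^*w)$ is lexicographically
largest. This state can be taken pure, since each maximization singles out a
face. Its GNS representation has the unique extension property, since a
nontrivial dilation would increase $\omega(w^*w)$ at the first word that it
affects. These two observations replace both the iterated dilations of
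\cite{DK15} and the convexity theory of \cite{DK19}.

Several ingredients are borrowed. Successive maximization is a classical way to
find extreme points. Detecting a nontrivial dilation through an increase in the
norm of a vector is an idea from \cite{DM,Arv08}, with roots in Agler's model
theory \cite{Agl}. The passage to matrix levels is Kleski's argument in
\cite[Theorem 3.1]{DK15}, based on the easy direction of a theorem of
Hopenwasser \cite{Hop}. The passage to operator spaces through the Paulsen
system follows \cite[Proposition 2.8]{FHL}, except that we have no need for
dilations of maps on ternary rings. Both passages are proved below. What
appears to be new is the use of the elements $w^*w$, in order of length, as the
functions to be maximized. In general these are not convex noncommutative
functions, as $t\mapsto t^4$ is not operator convex. The ordering takes the
place of convexity.

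Two sections follow. Section \ref{Sec:boundary} contains the whole proof of the
main result, Theorem \ref{Thm:main}. Section \ref{Sec:pure}, which is not needed
for that proof, shows that the same argument recovers the dilation theorems of
Dritschel--McCullough and Davidson--Kennedy.

\section{Boundary representations of operator systems and operator spaces}
\label{Sec:boundary}

\subsection{Notation and preliminaries}

An \emph{operator system} is a selfadjoint subspace $S$ of a unital C*-algebra
$A$ that contains the unit. Suppose that $S$ generates $A$. Representations of
$A$ are assumed unital, and ucp stands for unital completely positive. A
representation $\pi:A\to B(H)$ has the \emph{unique extension property} if it is
the only ucp map $A\to B(H)$ that agrees with $\pi$ on $S$. If $\pi$ is also
irreducible, it is a \emph{boundary representation} for $S$. We write
$\phi^{(n)}$ for the entrywise action of a linear map $\phi$ on $n\times n$
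matrices.

The \emph{Paulsen system} of an operator space $Y\subset B(H_0,K_0)$ is
\[
\mathcal S(Y)=\left\{
\begin{bmatrix}\lambda & y\\ z^* & \mu\end{bmatrix}
: y,z\in Y,\ \lambda,\mu\in\mathbb C\right\}\subset B(K_0\oplus H_0).
\]
A linear map $\psi:Y\to B(H,K)$ induces a map
$\mathcal S(\psi):\mathcal S(Y)\to B(K\oplus H)$, which keeps $\lambda,\mu$ and
replaces $y,z$ with $\psi(y),\psi(z)$.

We use the following standard results.
\begin{enumerate}
\item The states of $A$ form a weak*-compact convex set, on which the maximum of
$\rho\mapsto\rho(a^*a)$ is $\|a\|^2$. By the Krein--Milman theorem, every
nonempty closed face of this set contains a pure state. The GNS representation
of a pure state is irreducible. See \cite[Section I.9]{Dav}.
\item (Stinespring) Every ucp map $A\to B(H)$ is the compression to $H$ of a
representation of $A$ on a Hilbert space containing $H$
\cite[Theorem 4.1]{Pau}.
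\item (Arveson) Every ucp map from an operator system contained in $A$ to $B(H)$
extends to a ucp map on $A$ \cite[Theorem 7.5]{Pau}.
\item (Paulsen) If $\psi$ is completely contractive, then $\mathcal S(\psi)$ is
ucp \cite[Lemma 8.1]{Pau}.
\end{enumerate}
The usual proof of (4) covers the rectangular case. Indeed, up to a permutation
and the addition of $\varepsilon 1$, a positive element of $M_n(\mathcal S(Y))$
has the form
$\left[\begin{smallmatrix}\alpha&y\\y^*&\beta\end{smallmatrix}\right]$ with
$\alpha,\beta$ positive invertible scalar matrices. Its positivity amounts to
$\|\alpha^{-1/2}y\beta^{-1/2}\|\le1$, and $\psi^{(n)}$ preserves this condition.

\subsection{Lexicographically maximal states}

Fix an operator system $S$ that generates the C*-algebra $A$. A \emph{word} is
an element of $A$ of the form $s_1\cdots s_k$ with $k\geq0$ and $s_i\in S$. Its
\emph{length} is the least such $k$, so that $1$ is the only word of length
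zero. Since $S$ is selfadjoint, the words span a dense subspace of $A$.

Well-order the words of each length arbitrarily, and let shorter words precede
longer ones. This gives a well-ordering $<$ of the set $W$ of all words. Its
least element is $1$, and
\begin{equation}\label{Eq:tail}
\text{every word $w\neq1$ can be written as $w=su$ with $s\in S$, $u\in W$, and
$u<w$.}
\end{equation}

\begin{definition}
A state $\omega$ of $A$ is \emph{lexicographically maximal} if, for every state
$\rho$ of $A$ and every word $w$,
\[
\rho(v^*v)=\omega(v^*v)\text{ for all }v<w
\quad\Longrightarrow\quad
\rho(w^*w)\le\omega(w^*w).
\]
\end{definition}

\begin{lemma}\label{Lem:exists}
There exists a lexicographically maximal pure state of $A$.
\end{lemma}

\begin{proof}
By recursion on $w\in W$, let $F_w$ be the set of points of $\bigcap_{v<w}F_v$
at which the continuous affine function $\rho\mapsto\rho(w^*w)$ is largest. For
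$w=1$ the intersection is understood to be the whole state space. By
compactness and induction, the $F_w$ form a decreasing chain of nonempty closed
faces of the state space. Their intersection is again a nonempty closed face,
so it contains a pure state $\omega$. If a state $\rho$ satisfies
$\rho(v^*v)=\omega(v^*v)$ for all $v<w$, then by induction $\rho\in F_v$ for all
$v<w$. Since $\omega\in F_w$, it follows that $\rho(w^*w)\le\omega(w^*w)$.
\end{proof}

\begin{lemma}\label{Lem:uep}
The GNS representation of a lexicographically maximal state has the unique
extension property.
\end{lemma}

\begin{proof}
Let $\omega$ be such a state, with GNS representation $\pi:A\to B(H)$ and cyclic
vector $\xi$. Suppose that $\Phi:A\to B(H)$ is ucp and agrees with $\pi$ on $S$.
Write $\Phi(a)=P\sigma(a)|_H$, where $\sigma$ is a representation of $A$ on a
Hilbert space containing $H$, and $P$ is the orthogonal projection onto $H$.

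We claim that $\sigma(w)\xi=\pi(w)\xi$ for every word $w$. Otherwise, let $w$ be
the least word for which this fails. Then $w\ne1$, and writing $w=su$ as in
\eqref{Eq:tail} we obtain
\begin{equation}\label{Eq:key}
P\sigma(w)\xi=P\sigma(s)\pi(u)\xi=\Phi(s)\pi(u)\xi=\pi(w)\xi .
\end{equation}
Thus $\pi(w)\xi$ is an orthogonal projection of the different vector
$\sigma(w)\xi$, whence $\|\sigma(w)\xi\|>\|\pi(w)\xi\|$. On the other hand,
$\|\sigma(v)\xi\|=\|\pi(v)\xi\|$ for all $v<w$. The state
$\rho=\langle\sigma(\cdot)\xi,\xi\rangle$ therefore satisfies
$\rho(v^*v)=\omega(v^*v)$ for all $v<w$ and $\rho(w^*w)>\omega(w^*w)$. This
contradicts the maximality of $\omega$, and the claim is proved.

By linearity and continuity, $\sigma(a)\xi=\pi(a)\xi$ for all $a\in A$. Hence,
for $a,b\in A$,
\[
\Phi(a)\pi(b)\xi=P\sigma(a)\sigma(b)\xi=P\pi(ab)\xi=\pi(a)\pi(b)\xi .
\]
Since $\xi$ is cyclic, $\Phi=\pi$.
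\end{proof}

\subsection{Boundary representations of operator systems}

The two lemmas give the Davidson--Kennedy theorem, in the form of
\cite[Theorem 3.1]{DK15}.

\begin{proposition}\label{Prop:system}
Suppose that $S$ is an operator system generating the C*-algebra $A$, and
$x\in M_n(S)$. Then there is a boundary representation $\pi$ for $S$ such that
$\|\pi^{(n)}(x)\|=\|x\|$.
\end{proposition}

\begin{proof}
Assume first that $n=1$. Choose the ordering of $W$ so that no word other than
$1$ precedes $x$. Let $\omega$ be the state given by Lemma \ref{Lem:exists}. Its
GNS representation $\pi$ is irreducible, and is thus a boundary representation
by Lemma \ref{Lem:uep}. As all states agree at $1$, maximality gives
$\rho(x^*x)\le\omega(x^*x)$ for every state $\rho$. Hence
$\|x\|^2=\omega(x^*x)\le\|\pi(x)\|^2\le\|x\|^2$.

In general, apply this case to the operator system $M_n(S)$, which generates
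$M_n(A)$. Like any representation of $M_n(A)$, the resulting boundary
representation is unitarily equivalent to $\pi^{(n)}$ for a representation $\pi$
of $A$. Then $\|\pi^{(n)}(x)\|=\|x\|$, and $\pi$ is irreducible because
$\pi^{(n)}$ is. If a ucp map $\Phi$ agrees with $\pi$ on $S$, then $\Phi^{(n)}$
agrees with $\pi^{(n)}$ on $M_n(S)$. So $\Phi^{(n)}=\pi^{(n)}$, and $\Phi=\pi$.
\end{proof}

\subsection{Boundary representations of operator spaces}

We recall the terminology of \cite[Section 2]{FHL}. A \emph{ternary ring of
operators} (TRO) is a closed subspace $T\subset B(H_0,K_0)$ such that
$ab^*c\in T$ for all $a,b,c\in T$. A \emph{representation} of $T$ is a linear map
$\theta:T\to B(H,K)$ that preserves this product. Below, $p\in B(H)$ and
$q\in B(K)$ denote orthogonal projections. The representation $\theta$ is
\emph{irreducible} if the relation $q\theta(\cdot)=\theta(\cdot)p$ forces
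$q\oplus p$ to be $0$ or $1$. A linear map $\phi$ from an operator space to
$B(H,K)$ is \emph{nondegenerate} if $q\phi(\cdot)=\phi(\cdot)p=0$ forces
$q\oplus p=0$. It is a \emph{rectangular operator state} if, in addition,
$\|\phi\|_{cb}=1$.

\begin{definition}[{\cite[Definition 2.7]{FHL}}]
Let $X$ be an operator space that generates the TRO $T$. A rectangular operator
state $\phi:X\to B(H,K)$ is a \emph{boundary representation} for $X$ if each of
its extensions to a rectangular operator state on $T$ is an irreducible
representation.
\end{definition}

\begin{theorem}\label{Thm:main}
Suppose that $X$ is an operator space that generates the TRO
$T\subset B(H_0,K_0)$. For every $n$ and every nonzero $x\in M_n(X)$ there is a
boundary representation $\phi$ for $X$ such that $\|\phi^{(n)}(x)\|=\|x\|$. In
particular, the boundary representations completely norm $X$.
\end{theorem}

\begin{proof}
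Identify $T$ with the upper right corner of $\mathcal S(T)$. This preserves the
matrix norms and the product $ab^*c$. Let $A$ be the C*-algebra generated by
$\mathcal S(X)$. Since $A\cap T$ is a TRO containing $X$, we have $T\subset A$,
and so $\mathcal S(T)\subset A$. Proposition \ref{Prop:system} provides a
boundary representation $\pi:A\to B(L)$ for $\mathcal S(X)$ with
$\|\pi^{(n)}(x)\|=\|x\|$.

Let $e=1\oplus0\in\mathcal S(X)$, and write $L=K\oplus H$ with $K=\pi(e)L$. For
$t\in T$ we have $t=et(1-e)$, so $\pi(t)$ vanishes outside its upper right
corner, which we call $\theta(t)$. Then $\theta:T\to B(H,K)$ is a completely
contractive representation, and $\pi$ agrees with $\mathcal S(\theta)$ on
$\mathcal S(T)$. Put $\phi=\theta|_X$. We have $\|\phi^{(n)}(x)\|=\|x\|\neq0$,
and hence $\|\phi\|_{cb}=1$.

If $q\phi(\cdot)=\phi(\cdot)p$, then $q\oplus p$ commutes with
$\pi(\mathcal S(X))$, hence with $\pi(A)$, and so it equals $0$ or $1$. In
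particular $\theta$ is irreducible. If $q\phi(\cdot)=\phi(\cdot)p=0$, the value
$1$ is excluded because $\phi\neq0$. Thus $\phi$ is a rectangular operator
state.

Finally, let $\psi:T\to B(H,K)$ be any completely contractive extension of
$\phi$. By (4) and (3), $\mathcal S(\psi)$ extends to a ucp map $A\to B(L)$. This
map agrees with $\pi$ on $\mathcal S(X)$, so it equals $\pi$. Therefore
$\psi=\theta$, and $\phi$ is a boundary representation for $X$.
\end{proof}

\section{Dilations of unital completely positive maps}\label{Sec:pure}

The proofs in \cite{DK15,DK19} also dilate a prescribed pure map to a boundary
representation. Here a ucp map $\phi$ is \emph{pure} if every completely
positive map $\psi$ with $\phi-\psi$ completely positive is a scalar multiple of
$\phi$. To obtain this result, it suffices to maximize over the extensions of
$\phi$ rather than over states. The first assertion below is the theorem of
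Dritschel and McCullough \cite{DM}, as formulated in \cite{Arv08}, and the second
is \cite[Theorem 2.4]{DK15}.

\begin{proposition}
Suppose that $S$ is an operator system generating the C*-algebra $A$, and
$\phi:S\to B(H)$ is ucp. Then $\phi$ is a compression of $\pi|_S$ for some
representation $\pi$ of $A$ with the unique extension property. If $\phi$ is
pure, then $\pi$ can be chosen irreducible.
\end{proposition}

\begin{proof}
The set $E$ of ucp extensions of $\phi$ to $A$ is nonempty, convex, and compact
in the point-weak* topology \cite[Chapter 7]{Pau}. Well-order $W\times H$ so that
$(v,\eta)$ precedes $(w,\xi)$ whenever $v<w$. Maximizing successively as in Lemma
\ref{Lem:exists}, we find an extreme point $\Omega$ of $E$ that is
lexicographically maximal for the continuous affine functions
\[
f_{w,\xi}(\Psi)=\langle\Psi(w^*w)\xi,\xi\rangle .
\]
Let $\pi$ be the minimal Stinespring representation of $\Omega$. It acts on a
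Hilbert space $L\supset H$, which is the closed linear span of $\pi(A)H$.

Suppose that $\Phi:A\to B(L)$ is ucp and agrees with $\pi$ on $S$. Write
$\Phi=P\sigma(\cdot)|_L$, with $\sigma$ a representation and $P$ the projection
onto $L$. The compression $\Psi$ of $\sigma$ to $H$ lies in $E$, and
$f_{w,\xi}(\Psi)=\|\sigma(w)\xi\|^2$, while
$f_{w,\xi}(\Omega)=\|\pi(w)\xi\|^2$. If $(w,\xi)$ were the least pair with
$\sigma(w)\xi\ne\pi(w)\xi$, then \eqref{Eq:key} would give
$f_{w,\xi}(\Psi)>f_{w,\xi}(\Omega)$, with equality at all earlier pairs. This is
impossible, so $\sigma(a)\xi=\pi(a)\xi$ for all $a\in A$ and $\xi\in H$. As in
Lemma \ref{Lem:uep}, it follows that $\Phi(a)$ and $\pi(a)$ agree on $\pi(A)H$.
Hence $\Phi=\pi$.

Suppose now that $\phi$ is pure, and that a projection $p\neq0,1$ commutes with
$\pi(A)$. Let $\Omega_1$ and $\Omega_2$ be the compressions to $H$ of
$p\pi(\cdot)$ and $(1-p)\pi(\cdot)$. By purity, $\Omega_1|_S=t\phi$ and
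$\Omega_2|_S=(1-t)\phi$ for some $t\in[0,1]$. Neither $p$ nor $1-p$ vanishes on
the cyclic subspace $H$, so $0<t<1$. Thus $\Omega_1/t$ and $\Omega_2/(1-t)$ lie
in $E$, and since $\Omega=\Omega_1+\Omega_2$ is extreme, $\Omega_1=t\Omega$.
Evaluating at $b^*a$ gives
\[
\langle p\pi(a)\xi,\pi(b)\eta\rangle=t\langle\pi(a)\xi,\pi(b)\eta\rangle
\qquad(a,b\in A,\ \xi,\eta\in H).
\]
Hence $p=t1$, which is not a projection. This shows that $\pi$ is irreducible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agl} J. Agler, \emph{An abstract approach to model theory}, Surveys of
some recent results in operator theory, Vol. II, Longman Sci. Tech., Harlow,
1988, pp. 1--23.

\bibitem{Arv69} W. Arveson, \emph{Subalgebras of C*-algebras}, Acta Math.
\textbf{123} (1969), 141--224.

\bibitem{Arv08} W. Arveson, \emph{The noncommutative Choquet boundary}, J. Amer.
Math. Soc. \textbf{21} (2008), 1065--1084.

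\bibitem{CS} R. Clou\^atre and H. Saikia, \emph{A boundary projection for the
dilation order}, arXiv:2310.17601.

\bibitem{Dav} K. R. Davidson, \emph{C*-algebras by example}, Fields Institute
Monographs, vol. 6, American Mathematical Society, 1996.

\bibitem{DH} K. R. Davidson and M. Hartz, \emph{On boundary representations},
arXiv:2308.04919.

\bibitem{DK15} K. R. Davidson and M. Kennedy, \emph{The Choquet boundary of an
operator system}, Duke Math. J. \textbf{164} (2015), 2989--3004.

\bibitem{DK19} K. R. Davidson and M. Kennedy, \emph{Noncommutative Choquet
theory}, arXiv:1905.08436.

\bibitem{DM} M. A. Dritschel and S. McCullough, \emph{Boundary representations
for families of representations of operator algebras and spaces}, J. Operator
Theory \textbf{53} (2005), 159--167.

\bibitem{FHL} A. H. Fuller, M. Hartz, and M. Lupini, \emph{Boundary
representations of operator spaces, and compact rectangular matrix convex
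sets}, arXiv:1610.05828.

\bibitem{Hop} A. Hopenwasser, \emph{Boundary representations on C*-algebras with
matrix units}, Trans. Amer. Math. Soc. \textbf{177} (1973), 483--490.

\bibitem{Kle} C. Kleski, \emph{Boundary representations and pure completely
positive maps}, J. Operator Theory \textbf{71} (2014), 45--62.

\bibitem{Pau} V. Paulsen, \emph{Completely bounded maps and operator algebras},
Cambridge Studies in Advanced Mathematics, vol. 78, Cambridge University Press,
2002.

\end{thebibliography}

\end{document}
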